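# Inhomogeneous little rip cosmologies with regular early universes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phantom fluids with a generalized equation of state (GEoS) give flat FLRW universes that begin with an emergent phase or a bounce and end in a Little Rip. We prove that this link survives when homogeneity and isotropy are dropped. For a class of GEoS that includes $P=-\rho-B\rho^{\lambda}$ with $0<\lambda<1$, the scalar curvature of the rescaled metric at the rip can be prescribed freely, up to a constant, provided it is small. It determines a locally unique solution of the full Einstein–Euler equations on the three-torus that approaches the FLRW beginning. For $\lambda=1/2$ we obtain an infinite-dimensional family of emergent Little Rip universes that are causally geodesically complete in both time directions and can have no symmetry at all. We also construct bounces with independent data at their two ends, and prove a rigidity theorem showing that the condition $\lambda>0$ is sharp.

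## I. Introduction

Observations allow the equation of state parameter of dark energy to lie below $-1$ [1]. If it is constant, such a phantom fluid ends the universe in a Big Rip [2]. A nonlinear GEoS,

$$P=-\rho-f(\rho),\qquad f>0, \tag{1}$$

can postpone the divergence to infinite time [3, 4]. This outcome is called a Little Rip [5].

The same fluids appear in models of the early universe. Barrow [6] introduced $f=B\rho^\lambda$, and Mukherjee *et al.* [7] obtained emergent universes from $P=A\rho-B\rho^{1/2}$. Following [8], Contreras, Cruz, Elizalde, González and Odintsov [9] linked the two regimes. They found a convexity condition on the scale factor under which a flat phantom FLRW universe is regular at all finite times, and examined it for five known models.

Later work has clarified geodesic completeness in FLRW [10, 11] and Bianchi I spacetimes [12]. Less is known about inhomogeneous solutions. A spherically symmetric emergent model with one dissipative and one anisotropic fluid was given in [13], and numerical work indicates that inhomogeneities can prevent a Big Rip [14]. To our knowledge, no inhomogeneous solution that is regular at both ends has been constructed for the fluids of [9].

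The obstacle is that these fluids have $dP/d\rho<0$. Short waves then grow at unbounded rates [15], and the Cauchy problem is ill posed. Global stability theorems such as [16], which require a real sound speed, do not apply.

Our aim is to construct such solutions without any symmetry assumption. We treat the sound modes as an elliptic problem, with decay in the past and one free function at the rip, and integrate all other modes forward in time. Future data have been proposed for elliptic cosmological perturbations in the context of signature change [17], and formal expansions at future infinity for ordinary fluids appear in [18]. Our weighted Fourier norms are adapted from the work of Duchon and Robert on vortex sheets [19]. The new ingredients are a linear estimate that is uniform from the beginning to the rip, and its use for the full Einstein equations with their constraints.

Section II gives the conditions and states the theorems. Section III applies them to the models of [9], and Section IV concludes. The proofs are in the Appendices. We set $8\pi G$ and the speed of light equal to one.

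## II. Conditions for regular universes without symmetry

### A. Conditions on the GEoS

Consider an expanding flat FLRW solution of (1) whose density vanishes at a minimal scale factor $a_*>0$. We use $\tau=\ln(a/a_*)\in(0,\infty)$ as time and denote $d/d\tau$ by a prime. The background density $\varrho(\tau)$ and the Hubble parameter satisfy

$$\varrho'=3f(\varrho),\qquad \varrho(0^+)=0,\qquad 3H^2=\varrho .$$

Thus $H'>0$, which is the convexity condition of [9]. Define

$$\mu=-\frac{dP}{d\rho}=1+\frac{\varrho''}{3\varrho'},\qquad \varepsilon=\frac{H'}{H},\qquad \ell=\frac1{aH},\qquad \beta=1+\frac1\tau .$$

We assume the following, for some constants $0<c<1$ and $C$.

- **(H1)** For each $\tau$, the function $\mu$ extends holomorphically to the disc $|z-\tau|<c/\beta(\tau)$, and $|\mu|\le C\beta(\tau)$ there.
- **(H2)** $\mu\ge c\beta$.
- **(H3)** $H\le C\tau^p$ for $\tau\le1$, with $p>1/2$.

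Near $\tau=0$, all three hold if $\varrho$ is $\tau^{2p}$ times a positive analytic function. At late times a negative squared sound speed is unavoidable for a rip: if $\limsup\mu<1$, then $\varrho'$ decays exponentially and $\varrho$ stays bounded.

Three integrals govern the solutions:

$$I_-=\int_0^1\frac{d\tau}{H},\qquad I_+=\int_1^\infty\frac{d\tau}{H},\qquad r(\tau)=\int_\tau^\infty\sqrt\mu\,\ell\,ds .$$

The first two are the past and future durations of the background. The condition $I_+=\infty$ is the usual test for avoiding a Big Rip [3, 5]. The third is the comoving acoustic horizon. It is finite for $\tau>0$ and diverges as $\tau\to0$.

### B. Conditions for regular universes

Let $\mathbb T^3=\mathbb R^3/(2\pi\mathbb Z)^3$; the physical size $a_*$ is arbitrary. For a real symmetric matrix field $h(\tau,x)$, put $\nu=\frac13\operatorname{tr}h$ and

$$ds^2=-\frac{N^2}{H^2}\,d\tau^2+a^2\,(e^{2h})_{ij}\,dx^idx^j, \tag{2}$$

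$$N=\exp\Big(-3\int_\tau^{\tau+\nu}\mu\,ds\Big),\qquad \rho=\varrho(\tau+\nu),\qquad u=\frac HN\,\partial_\tau . \tag{3}$$

This is the comoving gauge of an irrotational barotropic fluid with velocity $u$. The expansion is $\theta=3(H/N)(1+\nu')$, and $\rho+P=-\frac13\varrho'(\tau+\nu)$. Therefore

$$u(\rho)+\theta(\rho+P)=0,\qquad (\rho+P)\,\partial_i\ln N+\partial_iP=0,$$

so the Euler equations hold for every $h$. The FLRW solution is $h=0$.

Fix $\delta\in(0,1]$ with $\delta(1+\varepsilon)\le\mu$, which is possible by Appendix A.1. For $k\in\mathbb Z^3$ let $\langle k\rangle=1+|k|$ and

$$X_k=\ell\langle k\rangle,\qquad \Lambda_k=\sqrt\mu\,X_k,\qquad m_k=\min(1,X_k^\delta),\qquad W_k=e^{-\langle k\rangle r/4}.$$

For a field $v$ with Fourier coefficients $v_k(\tau)$, set

$$\|v\|_*=\sum_k\sup_\tau\frac{\langle k\rangle^2|v_k|}{W_k},\qquad \|v\|_n=\sum_k\sup_\tau\frac{\langle k\rangle^2|v_k|}{m_k(1+\Lambda_k)^nW_k}.$$

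Let $\mathcal X$ be the Banach space of fields $h$ with $C^2$ Fourier coefficients and finite norm

$$\|h\|=\|h\|_*+\|\nu\|_0+\|h'\|_1+\|h''\|_2 .$$

Each $h\in\mathcal X$ has a trace-free limit $h_\infty$ as $\tau\to\infty$. We call $e^{2h_\infty}$ the *final metric*.

The data space $\mathcal A$ consists of the real functions $\mathcal R$ on $\mathbb T^3$ with zero mean and $\|\mathcal R\|_{\mathcal A}=\sum_k|\mathcal R_k|<\infty$. It contains every $C^2$ function of zero mean, so the data need not be analytic.

**Theorem 1.** *Assume (H1)–(H3). There are $\epsilon_0,\epsilon_1>0$ such that, whenever $\|\mathcal R\|_{\mathcal A}<\epsilon_0$, exactly one $h\in\mathcal X$ with $\|h\|<\epsilon_1$ has these two properties:*

- *(2)–(3) solves the Einstein–Euler equations on $(0,\infty)\times\mathbb T^3$;*
- *the scalar curvature of the final metric is $\mathcal R$ plus a constant.*

*The solution is smooth, depends analytically on $\mathcal R$, and obeys $\|h\|\le C\|\mathcal R\|_{\mathcal A}$. Moreover:*

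**(a)** *As $\tau\to0$, $h=O(e^{-r/4})$, and every derivative of $h$ vanishes faster than any power of $\tau$.*

**(b)** *As $\tau\to\infty$, $h\to h_\infty$ in $C^2$ and $\rho/\varrho(\tau)\to1$ uniformly. In a comoving orthonormal frame, the Riemann tensor differs from the FLRW one by $O(H^2\ell^\delta)$.*

**(c)** *The spacetime is past causally geodesically complete if and only if $I_-=\infty$. It is future causally geodesically complete if and only if $I_+=\infty$.*

**(d)** *Two such solutions are isometric if and only if their data differ by an isometry of the flat torus. If only the identity fixes $\mathcal R$, the spacetime has no Killing field and no nontrivial isometry.*

Suppose $I_-=I_+=\infty$ and $H\to\infty$. Then all these universes emerge from a flat static state and end in a Little Rip: the density diverges along every causal geodesic, but only at infinite affine parameter.

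An example of data without symmetry is any small nonzero multiple of $\sum_{j=1}^3 j(\cos x^j+\sin 2x^j)$.

### C. Criterion for bouncing universes

If $I_-<\infty$, the density vanishes at a finite time, and the solution may continue through a bounce. Whether inhomogeneities can die out there depends on the acoustic horizon.

**Theorem 2.** **(i)** *Assume (H1)–(H3) and $I_-<\infty$. Suppose that $\tau$, as a function of $t=\int_0^\tau ds/H$, has a smooth even extension. Then any two data $\mathcal R_-,\mathcal R_+$ of norm less than $\epsilon_0$ occur at the past and future ends of one smooth solution that bounces at $t=0$. It is causally geodesically complete if and only if $I_+=\infty$.*

**(ii)** *Assume instead that, for $\tau\le1$, (H1) holds and*

$$\tau\,\ell\sqrt{1+|\mu|}\le C\tau^\sigma\quad\text{for some }\sigma\in(0,1], \tag{4}$$

*so that the acoustic horizon is finite at $\tau=0$. Let $h$ solve the Einstein–Euler equations on $(0,\tau_1]$, with $\tau_1\le1$. Suppose that for some $d>0$ and every $n$,*

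$$\sum_k e^{2d\langle k\rangle}\sup_{\tau\le\tau_1}\tau^{-n}\big(|h_k|+|h_k'|+|h_k''|\big)<\infty. \tag{5}$$

*Then $h=0$ on $(0,\tau_1]$.*

The solutions of Theorem 1 satisfy (5), and for $\mathcal R\neq0$ they do not vanish on any initial interval (Appendix C). Thus the same class contains infinitely many inhomogeneous solutions under (H1)–(H3), and none under (4).

## III. Regular solutions of the GEoS

### A. First solution

For $f=B\rho^\lambda$ with $B>0$ and $\lambda<1$,

$$\varrho=[3B(1-\lambda)\tau]^{1/(1-\lambda)},\qquad \mu=1+\frac{\lambda}{3(1-\lambda)\tau},\qquad p=\frac1{2(1-\lambda)} .$$

Conditions (H1)–(H3) hold for $0<\lambda<1$. For $\lambda\le0$, (H1) and (4) hold instead. The threshold $\lambda=0$ is therefore sharp in the class (5).

Both $I_-$ and $I_+$ diverge exactly when $\lambda=1/2$. This is the first solution of [9], with $\tau\propto e^{\sqrt3Bt/2}$. It belongs to an infinite-dimensional family of complete emergent Little Rip universes. Here $r$ grows like $\tau^{-1/2}$, so the inhomogeneities disappear doubly exponentially in the past:

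$$h=O\big(\exp(-c\,e^{\sqrt3B|t|/4})\big),\qquad t\to-\infty .$$

### B. Second solution

For $P=A\rho-B\rho^{1/2}$ with $B>0$,

$$\sqrt\varrho=\frac{B}{1+A}\big(1-e^{-3(1+A)\tau/2}\big),\qquad \mu=\frac{1-A}{2}+\frac{1+A}{2\,(e^{3(1+A)\tau/2}-1)} .$$

The hypotheses hold with $p=1$ throughout $-1<A<1$, the range fitted to supernova data in [9]. Again $I_-=I_+=\infty$. Theorem 1 gives complete emergent universes without symmetry, whose density now tends to a constant.

### C. Bouncing solutions

The fourth solution of [9], $a=a_*e^{\alpha t^{2n}}$, obeys Barrow's GEoS with $\lambda=(n-1)/(2n-1)$. For every integer $n\ge2$, Theorem 2(i) gives complete inhomogeneous bounces with a rip at each end and two independent free functions. For $n=1$, Theorem 2(ii) applies.

The third solution has $f=\xi+B\rho^{1/2}$ with $\xi>0$. Near $\tau=0$, $\sqrt\varrho$ is analytic in $\sqrt\tau$, and both $\mu$ and $\ell$ are $O(\tau^{-1/2})$. Hence (H1) and (4) hold with $\sigma=1/4$, and this bounce is rigid as well.

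The fifth solution is not phantom at late times and is not covered.

## IV. Conclusions and final remarks

The link found in [9] between a regular beginning and a Little Rip does not depend on symmetry. Near the FLRW solution it becomes a one-to-one correspondence between curvature profiles at the rip and universes with the regular beginning. The negative squared sound speed, which ruins the Cauchy problem, is what makes the inhomogeneities vanish so fast in the past.

The result has limits. The data are small, and uniqueness is proved in $\mathcal X$, not among all smooth solutions. The universe contains a single fluid. We do not claim stability under arbitrary changes of Cauchy data, since that problem remains ill posed.

## Appendix A: Proof of existence and uniqueness

Constants $c,C$ may change from line to line, but never depend on $\tau$ or $k$. We often omit the index $k$.

### 1. Background bounds

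By (H1) and $\varrho''/\varrho'=3(\mu-1)$, the function $\varrho'$ changes by a bounded factor on $[\tau-c/\beta,\tau]$. Hence $\varrho\ge c\varrho'/\beta$, that is, $\varepsilon\le C\beta$. Using also Cauchy's estimate,

$$\varepsilon'=\varepsilon(3\mu-3-2\varepsilon),\quad \ell'=-(1+\varepsilon)\ell,\quad |\mu'|\le C\beta^2,\quad \ell\le C\beta^C. \tag{A1}$$

These facts need only (H1). With (H2) we get $1+\varepsilon\le C\mu$, so $\delta$ exists, and $|\Lambda'|\le C\beta\Lambda$.

By (H3), $\ell\ge c\tau^{-p}$ for $\tau\le1$. Thus $r\ge c\tau^{1/2-p}$ for $\tau\le1/2$, and

$$\beta^ne^{-r/8}\le C_n\quad\text{for every }n. \tag{A2}$$

Also $\sqrt\beta\le C(1+X^{1/(2p)})$ and $\Lambda\ge c\sqrt\beta X$, which give

$$\beta\le C\Lambda X^{-1+1/(2p)}\ \text{ if }X\ge1,\qquad \beta\le C(1+\Lambda)\ \text{ always}. \tag{A3}$$

### 2. The reduced equation

Let $\gamma=a^2e^{2h}$, with connection $\bar\nabla$. The second fundamental form of the slices is $K=(H/N)\big(I+\frac12e^{-2h}(e^{2h})'\big)$. The standard 3+1 decomposition [20] gives

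$$\begin{aligned}G^i{}_j={}&G^i{}_j[\gamma]+u(K^i{}_j-\theta\delta^i_j)+\theta K^i{}_j-\tfrac12(\theta^2+|K|^2)\delta^i_j\\&-N^{-1}(\bar\nabla^i\bar\nabla_jN-\delta^i_j\bar\nabla^2N).\end{aligned}$$

We first solve the spatial equations

$$\mathcal E(h)_{ij}:=\ell^2(G_{ij}-P\gamma_{ij})=0 .$$

The expression $\mathcal E$ is a finite sum of terms

$$\begin{aligned}&\Phi(\tau,h)Z,&&Z\in\{\nu,\ h',\ h'',\ \ell^2\partial^2h\},\\&\Phi(\tau,h)Z_1Z_2,&&Z_1,Z_2\in\{h',\ \ell\partial h\}.\end{aligned} \tag{A4}$$

By (H1), each $\Phi$ is holomorphic for $|h|<c/\beta$ and bounded there by $C\beta^C$. The term without derivatives has a factor $\nu$ because it is $e^{2h}$ times a function of $(\tau,\nu)$, and that function vanishes at $\nu=0$ by the Friedmann equations.

Write $\mathcal E=Lh+Q(h)$ with $L$ linear and $Q$ of higher order. Let $\mathcal Y$ be the space of symmetric matrix fields with continuous Fourier coefficients and finite norm $\|\cdot\|_2$.

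**Lemma 1.** *$Q$ is analytic from a ball in $\mathcal X$ to $\mathcal Y$, and $\|Q(h)\|_2\le C\|h\|^2$.*

*Proof.* Let $k=k_1+k_2$. Since $\langle k_1\rangle+\langle k_2\rangle\ge\langle k\rangle+1$,

$$W_{k_1}W_{k_2}\le e^{-r/4}W_k .$$

The quantity $\chi_k=\langle k\rangle^{-2}m_k(1+\Lambda_k)^2$ has logarithmic derivative in $[-2,2]$ with respect to $\ln\langle k\rangle$. Hence $\chi_{k_2}\le\langle k_1\rangle^2\chi_k$. If $|k_1|\le|k_2|$, we also have $m_{k_1}(1+\Lambda_{k_1})\le1+\Lambda_{k_2}$. Convolution therefore gives

$$\|e^{r/4}vw\|_2\le\|v\|_*\|w\|_2,\qquad \|e^{r/4}vw\|_2\le\|v\|_1\|w\|_1 .$$

Since $X\le Cm(1+\Lambda)$, every $Z$ in (A4) has $\|Z\|_2\le C\|h\|$, and every $Z_i$ has $\|Z_i\|_1\le C\|h\|$.

Expand each $\Phi$ in powers of $h$. A monomial of total degree $n\ge2$ has a coefficient bounded by $(C\beta)^{C+n}$, while its $n-1$ products gain $e^{-(n-1)r/4}$. By (A2) its norm is at most $(C\|h\|)^n$, so the series converges for small $\|h\|$. ∎

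To compute $L$, put $\kappa=\ell|k|$ and $\hat k=k/|k|$, taking any unit vector if $k=0$. Let $\Pi=I-\hat k\otimes\hat k$ and decompose

$$h_k=h_\parallel\,\hat k\otimes\hat k+\zeta\,\Pi+V+S .$$

Here $V$ is the mixed longitudinal–transverse part, and $S$ is transverse and trace-free.

To first order, the Ricci tensor of $e^{2h}$ is $|k|^2(2\zeta\,\hat k\otimes\hat k+\zeta\Pi+S)$, with trace $4|k|^2\zeta$. The lapse varies by $-3\mu\nu$, and $K$ varies by $HU$, where $U=h'+3\mu\nu I$. The variation $-6\varepsilon\mu H^2\nu$ of $P$ cancels the term obtained by varying $N$ in the operator $u$. With $\mathcal D=\partial_\tau+3+\varepsilon$, we find

$$(Lh)_k=\mathcal D(U-I\operatorname{tr}U)+\kappa^2\big[S+(3\mu\nu-\zeta)\Pi\big]. \tag{A5}$$

In particular,

$$(Lh)_k=h''-I\operatorname{tr}h''+O(\beta)h'+O(\beta^2+|\mu|\kappa^2)\nu+O(\kappa^2)h. \tag{A6}$$

By (A3), $L:\mathcal X\to\mathcal Y$ is bounded. The map $M\mapsto M-I\operatorname{tr}M$ is invertible, so (A6) also estimates $h''$ in terms of the remaining quantities.

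### 3. The linear problem

**Lemma 2.** *The map $h\mapsto\big(Lh,\ \sum_{k\ne0}4|k|^2\zeta_k(\infty)e^{ik\cdot x}\big)$ is an isomorphism from $\mathcal X$ to $\mathcal Y\times\mathcal A$.*

*Proof.* Fix $k$ and a source with $|F|\le b\,m(1+\Lambda)^2W$. By (A5), the equation $Lh=F$ is equivalent to

$$\begin{aligned}&\mathcal DV'=F_V,&&\mathcal DS'+\kappa^2S=F_S,\\ &\mathcal Dq=-\tfrac12F_\parallel,&&\zeta'=q-3\mu\nu,\\ &\mathcal Dy=\mu\kappa^2\nu-\tfrac13\kappa^2\zeta-\tfrac16\operatorname{tr}F,\quad&&\nu'=y-3\mu\nu .\end{aligned} \tag{A7}$$

The equations for $\zeta'$ and $\nu'$ define $q$ and $y$. We seek solutions for which

$$[h]:=\sup_\tau\frac1W\Big(|h|+\frac{|\nu|}{m}+\frac{|h'|}{m(1+\Lambda)}+\frac{|h''|}{m(1+\Lambda)^2}\Big)$$

is finite. Let $\tau_k$ be the time at which $X_k=X_*$, where $X_*\ge1$ is a large constant.

*Step 1: $\tau\le\tau_k$.* By (A3), $\beta\le\eta\Lambda$ here, where $\eta\to0$ as $X_*\to\infty$. In this step the constants do not depend on $X_*$. Since $W'=\frac14\Lambda W$ and $|\Lambda'|\le C\eta\Lambda^2$, for small $\eta$ we have

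$$\int_0^\tau\Lambda^{j+1}W\,ds\le8\Lambda^jW,\qquad j=0,1. \tag{A8}$$

Finiteness of $[h]$ forces $h$, $h'$, $\kappa h$, $q$ and $y$ to vanish at $\tau=0$. The operator $\mathcal D$ has the increasing integrating factor $a^3H$. Thus $q$ and $V'$ are uniquely determined and bounded by $Cb\Lambda W$.

For the tensor part, $\mathcal S=(|S'|^2+\kappa^2|S|^2)^{1/2}$ satisfies $\mathcal S'\le|F_S|$, because $\kappa$ decreases. This gives uniqueness. It also gives existence, as the limit of solutions with zero data at times tending to $0$, and the bound $\mathcal S\le Cb\Lambda W$. One more integration yields $|V|+|S|\le CbW$.

If $k=0$, then $y$, $\nu$ and $\zeta$ follow successively by forward integration. They are unique and satisfy $|y|/\Lambda+|\nu|+|\zeta|\le CbW$.

If $k\ne0$, put $\Omega=\sqrt\mu\,\kappa\in[\Lambda/2,\Lambda]$ and $z_\pm=\nu\pm y/\Omega$. With $z=(z_+,z_-)$, the system becomes

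$$z_\pm'=\pm\Omega z_\pm+O(\eta\Lambda)z+O(\Lambda)\zeta+O(b\Lambda W),$$

$$\zeta'=O(\eta\Lambda)z+O(b\Lambda W).$$

Integrate $z_-$ and $\zeta$ forward from $0$, using (A8). Integrate $z_+$ backward from $\tau_k$. Since $\Omega-W'/W\ge\Lambda/4$,

$$\int_\tau^{\tau_k}e^{-\int_\tau^s\Omega}\,\Lambda W\,ds\le4W(\tau).$$

In the norm $|v|_W=\sup_{\tau\le\tau_k}|v|/W$, the integral equations give

$$|\zeta|_W\le C\eta|z|_W+Cb,$$

$$|z|_W\le C\eta|z|_W+C|\zeta|_W+Cb+\frac{|z_+(\tau_k)|}{W(\tau_k)} .$$

After substituting the integral formula for $\zeta$, the equation for $z$ is a contraction when $\eta$ is small. Now fix $X_*$ accordingly. Each value of $z_+(\tau_k)$ gives exactly one solution with $|h|+|h'|/\Lambda\le CW$.

*Step 2: $\tau\ge\tau_k$.* The times $\tau_k$ have a positive lower bound. So here $\beta$, $\mu$, $\varepsilon$ and $\Lambda$ are bounded, and $r\le C\ell$ gives $W\ge c$. Also $m$ is comparable to $X^\delta$.

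Put $b_1=b+|z_+(\tau_k)|$, with $b_1=b$ if $k=0$. By Step 1, $h$ and $h'$ are $O(b_1)$ at $\tau_k$. Let $Y=(q,y,V',S')$ and $M(\tau)=\sup_{[\tau_k,\tau]}|h|$. From (A7),

$$|\mathcal DY|\le CX^\delta(b_1+M),\qquad \nu'+3\mu\nu=y,\qquad |h'|\le C(|Y|+|\nu|).$$

The function $X^\delta$ decays at the rate $\delta(1+\varepsilon)\le\min(1+\varepsilon,\mu)$. This is below both damping rates, $3+\varepsilon$ and $3\mu$, by a fixed margin. Hence

$$|Y|+|\nu|\le CX^\delta(b_1+M).$$

Since $\int_{\tau_k}^\infty X^\delta d\tau\le X_*^\delta/\delta$, Grönwall's inequality gives $M\le Cb_1$. Together with Step 1 and (A6), this proves $[h]\le Cb_1$.

*Step 3: the datum at the rip.* Let $k\ne0$, and take the real solution with $F=0$ and $z_+(\tau_k)=1$. It has $q=V=S=0$ and $[h]\le C$. We claim that $|\zeta(\infty)|\ge c$.

Put $\mathcal H=y-\varepsilon\nu+\kappa^2\zeta/3$. Equations (A1) and (A7) give $\mathcal H'=-(3+2\varepsilon)\mathcal H$. So $a^3H^2\mathcal H$ is constant, and it vanishes as $\tau\to0$. Therefore $\mathcal H=0$, and

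$$\zeta'=-3\mu\nu,\qquad \nu'=(\varepsilon-3\mu)\nu-\tfrac13\kappa^2\zeta .$$

It follows that

$$(\zeta\nu)'+(3\mu-\varepsilon)\zeta\nu=-3\mu\nu^2-\tfrac13\kappa^2\zeta^2<0 .$$

The integrating factor is bounded near $0$ by a power of $\beta$, while $\zeta\nu=O(W^2)$. Hence $\zeta\nu<0$ at all times, and

$$(|\zeta|+|\nu|)'=\varepsilon|\nu|+\tfrac13\kappa^2|\zeta|\ge0 .$$

Since $\nu(\infty)=0$, we get $|\zeta(\infty)|\ge(|\zeta|+|\nu|)(\tau_k)$. At $\tau_k$ we have

$$1=\nu+\frac{\varepsilon\nu-\kappa^2\zeta/3}{\Omega},$$

with uniformly bounded coefficients. The claim follows.

Adding a multiple of this solution attains any prescribed $\zeta(\infty)$ in exactly one way, with $[h]\le C(b+|\zeta(\infty)|)$. Multiply by $\langle k\rangle^2$ and sum over $k$. By uniqueness, real data give real solutions. ∎

The map $h\mapsto h_\infty$ is bounded into the fields with $\sum\langle k\rangle^2|h_{\infty,k}|<\infty$. Absolutely summable Fourier series form a Banach algebra, so the scalar curvature of $e^{2h_\infty}$, minus its mean, is an analytic map into $\mathcal A$. Its derivative at $0$ is the second component in Lemma 2.

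Lemmas 1 and 2 and the analytic inverse function theorem now give a unique small $h$ with $\mathcal E(h)=0$ and datum $\mathcal R$. It is analytic in $\mathcal R$, and $\|h\|\le C\|\mathcal R\|_{\mathcal A}$.

All spatial derivatives of $h$, $h'$ and $h''$ are continuous, because $r>0$. For small $h$ the equation can be solved for $h''$, so repeated differentiation shows that $h$ is smooth.

### 4. The constraints

Let $E=G-T$ be the Einstein tensor minus the stress tensor. It is divergence-free by the Euler equations, and we have shown that $E_{ij}=0$. Put

$$\mathcal C=\sqrt{\det\gamma}\;E(u,u),\qquad J_i=-a^{-1}\sqrt{\det\gamma}\;E(u,\partial_i).$$

The 3+1 form of $\nabla\cdot E=0$ is [20]

$$\mathcal C'=-\ell N^{-1}\partial_i\big(N^2(e^{-2h})^{ij}J_j\big),\qquad J_i'+J_i=-\ell\,\mathcal C\,\partial_iN. \tag{A9}$$

Fix $\tau_*$ and use the norm $|v|_\circ=\sum_k\sup_{\tau\le\tau_*}W_k^{-1/2}|v_k|$, which is submultiplicative.

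The quantities $\mathcal C$ and $J$ are sums of terms of the form (A4), with $\ell\partial h$ and $\ell\partial h'$ also allowed as $Z$. Their Fourier coefficients are therefore bounded by $b_k\beta^CW_k$ with $\sum b_k<\infty$. By (A2), $|\mathcal C|_\circ$ and $|J|_\circ$ are finite.

Expanding as in Lemma 1 shows that $N^{\pm1}-1$, $e^{-2h}-I$ and $\partial N$ have norm at most $C\|h\|$. Also

$$\int_0^\tau X_kW_k^{1/2}ds\le C\int_0^\tau\Lambda_kW_k^{1/2}ds=8C\,W_k^{1/2}.$$

Integrating (A9) from $0$ gives

$$|\mathcal C|_\circ\le C|J|_\circ,\qquad |J|_\circ\le C\|h\|\,|\mathcal C|_\circ ,$$

with $C$ independent of $\tau_*$. For small $\|h\|$, both vanish. All the Einstein equations hold.

## Appendix B: Proof of regularity and absence of symmetry

**(a)** For $r\ge1$ we have $\langle k\rangle^nW_k\le C_ne^{-r/4}$. So $h=O(e^{-r/4})$, and all spatial derivatives of $h$, $h'$ and $h''$ are $O(\beta^Ce^{-r/4})$. Higher time derivatives follow by differentiating the equation, whose coefficients have derivatives bounded by powers of $\beta$. Now apply (A2).

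**(b)** For $\tau\ge1$ we have $m_k(1+\Lambda_k)^2\le C\langle k\rangle^2\ell^\delta$. Hence

$$\nu,\quad h',\quad h'',\quad \ell\partial h,\quad \ell\partial h',\quad \ell^2\partial^2h$$

are all uniformly $O(\ell^\delta)$. The curvature estimate follows from the Gauss, Codazzi and Ricci equations. The density estimate follows from the boundedness of $\varepsilon$. Convergence in $C^2$ follows by dominated convergence of the Fourier series.

**(c)** The slices are compact, so an inextendible causal geodesic runs through all $\tau\in(0,\infty)$. Write its tangent as $\mathcal Pu+v$, with $v\perp u$ and $|v|\le\mathcal P$. For an affine parameter $s$,

$$\frac{d\tau}{ds}=\frac{H\mathcal P}{N},\qquad \frac{d\mathcal P}{ds}=-K(v,v)-\mathcal P\,v(\ln N).$$

Therefore

$$(\ln\mathcal P)'=-\frac{|v|^2}{\mathcal P^2}+O(|h'|+\ell|\partial N|).$$

By (a) and (b), the error is integrable on $(0,\infty)$. Thus $\mathcal P$ is bounded above on the whole geodesic, and bounded away from zero for $\tau\le1$. For unit timelike geodesics, $\mathcal P\ge1$ throughout.

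It follows that $ds\ge c\,d\tau/H$ on every causal geodesic, and $ds\le C\,d\tau/H$ on timelike ones, with constants depending on the geodesic. This proves (c).

**(d)** Since $\rho+P\ne0$, the Einstein tensor determines $\rho$ and $\pm u$. The sign is fixed by $u(\rho)>0$, which holds because $|\nu'|<1$. An isometry between two solutions therefore has the form $(\tau,x)\mapsto(\phi(\tau),\psi(x))$ with $\phi$ increasing.

It also preserves $s=\varrho^{-1}(\rho)=\tau+\nu$, and hence the one-form

$$e^{3s}\varrho'(s)\,\frac NH\,d\tau=6e^{3\tau}H'(\tau)\,d\tau .$$

This form is positive and integrable at $0$, so $\phi$ is the identity. Letting $\tau\to0$ shows that $\psi$ is an isometry of the flat torus. Letting $\tau\to\infty$ shows that it carries one datum to the other. The converse follows from uniqueness, since flat isometries preserve the norms.

A Killing field preserves $u$, so it has the form $Z^0(\tau)\partial_\tau+Z^i(x)\partial_i$. It also annihilates $\tau+\nu$. At a critical point of $\nu$ on each slice this gives $Z^0(1+\nu')=0$, so $Z^0=0$. The field is then tangent to compact slices and generates global isometries. It vanishes if the isometry group is trivial. ∎

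## Appendix C: Proof of the criterion for bouncing universes

**(i)** Use the solution with datum $\mathcal R_+$ for $t>0$, and the time reverse of the solution with datum $\mathcal R_-$ for $t<0$.

Near the bounce, $|\partial_t|=H\partial_\tau$ and $\tau\le C|t|$. By Theorem 1(a), the differences of the metric, density and pressure from their FLRW values vanish to infinite order at $t=0$. The joined solution is therefore smooth, and the equations hold at $t=0$ by continuity.

Causal geodesics cross $t=0$, because $\mathcal P$ stays bounded there and the slice is compact. Completeness at the two ends follows as in Appendix B.

**(ii)** The structure (A4) and formula (A6) use only (H1). Take $M\ge2$ and $\tau_*\le\tau_1$ with $M\tau_*^\sigma\le d$. On $(0,\tau_*]$ put

$$w_k=\tau^Me^{-\langle k\rangle(d-M\tau^\sigma)},\qquad \Gamma_k=\frac{w_k'}{w_k}=\frac M\tau\big(1+\sigma\tau^\sigma\langle k\rangle\big).$$

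Since $|\Gamma'|\le\Gamma^2/M$, we have $\int_0^\tau\Gamma^{j+1}w\le2\Gamma^jw$ for $j=0,1$. By (5),

$$\Sigma=\sum_k\sup_{\tau\le\tau_*}\frac{|h_k''|}{\Gamma_k^2w_k}<\infty .$$

The corresponding sums for $h'/(\Gamma w)$ and $h/w$ are at most $2\Sigma$ and $4\Sigma$.

We estimate $\Sigma$ from $Lh=-Q(h)$. By (4), $\beta+\kappa\sqrt{1+|\mu|}\le C\Gamma/M$. The lower-order terms in (A6) therefore contribute at most $C\Sigma/M$.

Each term of $Q$ is one of $h,h',h'',\partial h,\partial^2h$, multiplied by a coefficient $v$ that contains another such factor. By (5), that factor absorbs all powers of $\beta$, so

$$\sum_k\langle k\rangle^2e^{d|k|}\sup_{\tau\le\tau_*}|v_k|\longrightarrow0\qquad(\tau_*\to0).$$

We also have $\sigma\langle k\rangle\le\Gamma_k$ and, for $k=k_1+k_2$,

$$\Gamma_{k_2}^2w_{k_2}\le\langle k_1\rangle^2e^{d|k_1|}\,\Gamma_k^2w_k .$$

Thus $Q$ contributes $o(1)\Sigma$ as $\tau_*\to0$. Choosing first $M$ large and then $\tau_*$ small gives $\Sigma\le\Sigma/2$. Hence $h=0$ on $(0,\tau_*]$.

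Now suppose that $h=0$ up to some $\tau_0>0$. Repeat the argument on a short interval after $\tau_0$, with

$$w_k=e^{-\langle k\rangle(d-M(\tau-\tau_0))},\qquad \Gamma_k=M\langle k\rangle .$$

The linear coefficients are bounded there, and the coefficients $v$ are small by continuity. So $h$ vanishes beyond $\tau_0$, and hence on all of $(0,\tau_1]$. ∎

Finally, the solutions of Theorem 1 satisfy (5) on every interval $(0,\tau_1]$, with $2d=r(\tau_1)/8$, by (A2). The continuation step applies to them too. If one of them vanishes on an initial interval, it vanishes identically and $\mathcal R=0$.
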